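\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Nil-rigidity of linear groups and groups of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cellular automata on groups under which every configuration converges to the all-zero configuration. Our main result is that the convergence takes a bounded number of steps whenever the group is exact and is approximated by its quotients of subexponential growth. As corollaries, we obtain this for all linear groups, all residually finite amenable groups, and all groups of subexponential growth, including the simple ones. We also prove the result for expansive actions with a gluing property.
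\end{abstract}

\section{Introduction}

A cellular automaton on a group $G$ is a continuous self-map of $\Sigma^G$ that commutes with translations. It is \emph{nilpotent} if one of its powers sends every configuration to the all-zero configuration, and \emph{asymptotically nilpotent} if every orbit converges to that configuration. The second condition is a sparseness condition on the temporal trace: in each orbit, each cell is nonzero only finitely many times. Nilpotency is undecidable already on $\Z$ \cite{Ka92}, so the convergence can be extremely slow. Nevertheless, no full shift is known on which the two notions differ. Following \cite{SaTo21}, a group is \emph{nil-rigid} if they agree on all of its full shifts.

Guillon and Richard proved that $\Z$ is nil-rigid \cite{GuRi08,GuRi10}. Salo extended this to $\Z^d$, and asked whether it holds for every group \cite{Sa12,Sa17}. He later derived the one-dimensional case from a classification of two-dimensional subshifts with sparse traces \cite{Sa16}, which also explains why such subshifts are never of finite type \cite{PaSc15}. This restriction on traces is special to low dimension, as there is a three-dimensional subshift of finite type with sparse columns \cite{SaTo25}.

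The largest class of nil-rigid groups in the literature is due to Salo and T\"orm\"a \cite{SaTo21}. It consists of the groups whose finitely generated subgroups are residually finite and have a finite subnormal series with locally virtually abelian quotients. It includes the residually finite solvable groups and the groups of polynomial growth. Their proof uses periodic points to descend along the series to the case of $\Z$, and it leaves open even the free groups. The result for regular trees in \cite{Sa19} is also a reduction to $\Z$, and requires the automaton to commute with all automorphisms of the tree.

In this paper we replace the reduction to $\Z$ by a counting argument. This removes solvability from the picture, and for groups of subexponential growth it removes the need for periodic points altogether. We do not settle the question for all groups; Section~\ref{sec:Examples} describes what is left.

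\subsection{The main theorem}

We need two properties of groups (Definition~\ref{def:Groups}). A group is \emph{residually subexponential} if each finite subset injects into a quotient of subexponential growth. All residually finite groups and all groups of subexponential growth have this property. \emph{Exactness}, also known as property A, is a weak form of amenability shared by amenable, linear and hyperbolic groups. A subshift \emph{allows finite gluing} (Definition~\ref{def:Gluing}) if two finitely supported points can be superimposed whenever their supports are far apart. Every subshift of finite type containing the all-zero point has this property.

The following is our main result, proved as Theorem~\ref{thm:MainProof}.

\begin{theorem}
\label{thm:Main}
Let $G$ be a finitely generated group that is exact and residually subexponential. Let $X \subset \Sigma^G$ be a subshift that allows finite gluing and in which finite points are dense. Then every asymptotically nilpotent cellular automaton on $X$ is nilpotent.
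\end{theorem}

The proof starts from two observations that go back to \cite{GuRi08,GuRi10,Sa12}. First, there is a finite pattern, which we call a \emph{shield}, whose central cell is zero from a fixed time on, whatever surrounds the pattern. Second, the finite points that die do so in bounded time.

We place shields at the cells of a random sparse set $S$. From then on, the orbit must stay off $S$, and to do this it has to know where $S$ is. Each new cell that it visits costs a fixed amount of information, while a configuration with $m$ nonzero cells holds only $O(m)$ bits. So it can visit only $O(m)$ cells. We call a set $S$ with this effect a \emph{barrier}, and the construction of barriers is the main technical step. On the other hand, asymptotic nilpotency keeps the nonzero symbols moving. The two facts are compatible only if the support halves at regular intervals.

We use the halving twice. If $S$ comes from a quotient of subexponential growth, it kills the background made of shields. If $G$ is exact, it also kills every finite perturbation of the background. But a perturbation can imitate any orbit for as long as we like. Unless the automaton is nilpotent, this gives finite points that die arbitrarily late, contradicting the second observation.

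\subsection{Corollaries}

For full shifts we obtain the following, proved as Theorem~\ref{thm:GroupsProof}.

\begin{theorem}
\label{thm:Groups}
The following groups are nil-rigid:
\begin{itemize}
\item groups of subexponential growth,
\item linear groups, over any field,
\item residually finite amenable groups, and
\item residually finite hyperbolic groups, mapping class groups of closed orientable surfaces, and the groups $\mathrm{Out}(F_n)$.
\end{itemize}
\end{theorem}

The first item includes the simple groups of intermediate growth constructed by Nekrashevych \cite{Ne18}. On these groups the only configurations with a finite orbit are the constant ones. The second includes $\mathrm{SL}_n(\Z)$ and its subgroups, among them the free groups asked about in \cite{SaTo21,Sa19}.

The results of \cite{SaTo21} concern general expansive actions. We show that this setting reduces to that of subshifts, which gives the following, proved as Theorem~\ref{thm:ExpansiveProof}.

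\begin{theorem}
\label{thm:Expansive}
Let $G$ be as in Theorem~\ref{thm:Main}. For every expansive $0$-gluing action of $G$ on a compact metric space with dense homoclinic points, every asymptotically nilpotent endomorphism is nilpotent.
\end{theorem}

The groups treated in \cite{SaTo21} are amenable, and the finitely generated ones are residually finite. So for finitely generated groups, Theorem~\ref{thm:Expansive} contains the main theorem of that paper.

\section{Definitions}
\label{sec:Definitions}

Unless stated otherwise, $G$ is a group with a fixed finite symmetric generating set, and $d$ is the left-invariant word metric. We write $B_r(g)$ for the closed ball of radius $r$ around $g$, $B_r = B_r(1_G)$, and $B_r(A) = \bigcup_{g \in A} B_r(g)$. Two sets are \emph{$r$-apart} if their distance is greater than $r$, and a set is \emph{$r$-separated} if its distinct elements are at distance greater than $r$. A set is \emph{$r$-connected} if any two of its elements are joined by a path inside the set with steps of length at most $r$. The \emph{$r$-components} of a set are its maximal $r$-connected subsets.

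A \emph{quotient} is a surjective homomorphism $\pi : G \to Q$; the identity map is allowed. We give $Q$ the image of the generating set, so balls in $Q$ are no larger than those in $G$. The number $|B_r|$ always refers to $G$. A quotient is \emph{$\rho$-faithful} if $\ker \pi \cap B_\rho = \{1_G\}$.

\begin{definition}
\label{def:Groups}
The group $G$
\begin{itemize}
\item has \emph{subexponential growth} if $\sum_{g \in G} \lambda^{-d(1_G,g)} < \infty$ for all $\lambda > 1$,
\item is \emph{residually subexponential} if for every $\rho$ it has a $\rho$-faithful quotient of subexponential growth, and
\item is \emph{exact} if for all $R$ and $\alpha > 0$ there exist $k$ and probability measures $(\mu_g)_{g \in G}$ on $G$ such that $\mu_g$ is supported on $B_k(g)$, and $\|\mu_g - \mu_h\|_1 \leq \alpha$ whenever $d(g,h) \leq R$.
\end{itemize}
\end{definition}

The last condition is the form of property A given in \cite{HiRo00}; see \cite{Oz00} for its equivalence with $C^*$-exactness. Amenable groups satisfy it, with $\mu_g$ the uniform measure on $gF$ for a F\o lner set $F$.

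Let $\Sigma$ be a finite alphabet with a special symbol $0$. We also write $0$ for the all-zero configuration. The group acts on $\Sigma^G$ by $(gx)_h = x_{g^{-1}h}$, and a \emph{subshift} is a closed invariant subset. Our subshifts always contain $0$. The \emph{support} of $x$ is $\supp x = \{g \mid x_g \neq 0\}$, and $x$ is \emph{finite} if its support is. For $E \subset G$, we write $x|_E$ for the configuration that agrees with $x$ on $E$ and is zero elsewhere. If the configurations $x^i$ have disjoint supports, $\sum_i x^i$ denotes their superposition.

\begin{definition}
\label{def:Gluing}
A subshift $X$ \emph{allows finite gluing} if there exists $r$ such that $x + y \in X$ whenever $x, y \in X$ are finite points whose supports are $r$-apart.
\end{definition}

This is a weak form of the zero-gluing property of \cite{Sa16}. Since $X$ is closed, it implies that $X$ contains the sum of any family of finite points of $X$ whose supports are pairwise $r$-apart.

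A \emph{cellular automaton} on $X$ is a continuous map $f : X \to X$ that commutes with the action. It has a \emph{radius} $r$ and a \emph{local rule}, which computes $f(x)_g$ from $(x_{gb})_{b \in B_r}$. It is \emph{nilpotent} if $f^n(X) = \{0\}$ for some $n$, and \emph{asymptotically nilpotent} if $f^n(x) \to 0$ for all $x \in X$. In both cases $f(0) = 0$.

We extend the local rule arbitrarily to all patterns, so that $f$ is defined on all of $\Sigma^G$. We assume nothing about its behavior outside $X$. For a quotient $\pi : G \to Q$, the same rule applied to $(x_{q\pi(b)})_{b \in B_r}$ gives a cellular automaton of radius $r$ on $\Sigma^Q$, which we also call $f$. The \emph{lift} of $x \in \Sigma^Q$ is $x \circ \pi$, and we have $f(x \circ \pi) = f(x) \circ \pi$. We often use two consequences of $f(0) = 0$: we have $\supp f(x) \subset B_r(\supp x)$, and $f(\sum_i x^i) = \sum_i f(x^i)$ when the supports of the $x^i$ are pairwise $2r$-apart.

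A configuration $x$ is \emph{mortal} if $f^t(x) = 0$ for some $t$, and the least such $t$ is its \emph{lifetime}. The set of cells it \emph{visits} up to time $L$ is
\[ V_L(x) = \bigcup_{t = 0}^{L} \supp f^t(x). \]
We say $x$ \emph{avoids} a set $S$ if $V_L(x) \cap S = \emptyset$ for all $L$.

In Sections~\ref{sec:Shields}--\ref{sec:Main}, we fix a subshift $X \subset \Sigma^G$ that allows finite gluing and has dense finite points, and an asymptotically nilpotent cellular automaton $f$ on $X$. We fix $r \geq 1$ that serves both as the gluing constant and as a radius of $f$.

\section{Shields and mortal points}
\label{sec:Shields}

The lemmas of this section hold on every finitely generated group. They are variants of known arguments, and we include the short proofs. The first one expresses the unique ergodicity of $f$ (compare \cite{To15}).

\begin{lemma}
\label{lem:Rare}
Let $\theta > 0$. For all large enough $L$, all $x \in X$ and all $g \in G$,
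\[ |\{t \in [0,L] \mid f^t(x)_g \neq 0\}| \leq \theta (L+1). \]
\end{lemma}

\begin{proof}
Otherwise, after translating, there are counterexamples $x^L$ with $g = 1_G$ for infinitely many $L$. The measures $\frac{1}{L+1} \sum_{t=0}^L \delta_{f^t(x^L)}$ accumulate at an $f$-invariant probability measure $\mu$ on $X$. It gives measure at least $\theta$ to the clopen set $U = \{x \mid x_{1_G} \neq 0\}$. But $\mu(U) = \mu(f^{-n}(U)) \to 0$ by dominated convergence.
\end{proof}

The next lemma is the Baire category argument of Guillon and Richard \cite{GuRi10}.

\begin{lemma}
\label{lem:Shield}
There exist $M \in \N$ and $w \in X$ with $\supp w \subset B_M$ such that every $x \in X$ that agrees with $w$ on $B_M$ satisfies $f^t(x)_{1_G} = 0$ for all $t \geq M$.
\end{lemma}

\begin{proof}
The closed sets $X_n = \{x \in X \mid \forall t \geq n : f^t(x)_{1_G} = 0\}$ cover $X$, so one of them has nonempty interior. This interior contains a finite point $w$, and any large enough $M$ will do.
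\end{proof}

We call $w$ a \emph{shield}. The last lemma uses the nesting construction of \cite{GuRi08} and \cite[Lemma~2]{Sa12}.

\begin{lemma}
\label{lem:Lifetimes}
The lifetimes of the mortal finite points of $X$ are bounded.
\end{lemma}

\begin{proof}
Suppose not. We claim that for every $k$ there is a mortal finite point $v \in X$ that is zero on $B_k$ but eventually visits $1_G$. Take $L$ from Lemma~\ref{lem:Rare} with $\theta = 1/(2|B_k|)$. By translating a point with a long lifetime, we find a mortal finite point $u$ with $f^T(u)_{1_G} \neq 0$ for some $T \geq L$. For some $s \leq L$, the point $v = f^s(u)$ is zero on all of $B_k$. This proves the claim.

Now choose such points $v^1, v^2, \ldots$ for an increasing sequence $k_1, k_2, \ldots$. If $v^i$ has lifetime $T_i$ and support contained in $B_{R_i}$, we require $k_{i+1} > R_i + 2r(T_i + 1)$. Then for $i < j$ the supports of $f^t(v^i)$ and $f^t(v^j)$ are $2r$-apart for all $t < T_i$, and the first one is empty for $t \geq T_i$. Hence $x = \sum_i v^i$ is in $X$, and $f^t(x) = \sum_i f^t(v^i)$ for all $t$. Since $v^i$ visits $1_G$ at some time later than $k_i/r$, the orbit of $x$ does not converge to $0$, a contradiction.
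\end{proof}

\section{Barriers}
\label{sec:Barriers}

In this section we use only the local rule of $f$ and the fact that $f(0) = 0$.

\begin{definition}
\label{def:Barrier}
Let $Q$ be a quotient of $G$. A set $S \subset Q$ is a \emph{$(\kappa, L)$-barrier} if every finite $p \in \Sigma^Q$ satisfies
\begin{equation}
\label{eq:Barrier}
|V_L(p)| \leq \kappa \big( |\supp p| + |V_L(p) \cap S| \big).
\end{equation}
\end{definition}

We will construct separated barriers with a constant $\kappa$ that depends neither on $L$ nor on $Q$. The independence of $L$ is essential, because $L$ will be chosen after $\kappa$.

\subsection{Counting histories}

We first show that few sets can be visited from a small support. Some care is needed. If we listed the positions of the initial cells, or the times at which they begin to interact, the cost per cell would grow with $L$. Instead we record only where their histories first meet, and let the automaton recover the rest.

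\begin{lemma}
\label{lem:Counting}
Let $Q$ be a quotient of $G$, let $L \in \N$ and $1 \leq m \leq n$, and set $K = 8|\Sigma||B_{2r}|$. There are at most
\[ n \left( K n^3/m^3 \right)^m \]
configurations $p \in \Sigma^Q$ such that $|\supp p| = m$ and $V_L(p)$ is a $2r$-connected set of size $n$ containing $1_Q$.
\end{lemma}

\begin{proof}
At the cost of a factor $n$, we may count only the $p$ with $1_Q \in \supp p$. Each of them has $(m-1)!$ \emph{labelings}, meaning enumerations $a_1, \ldots, a_m$ of the support with $a_1 = 1_Q$. We associate a code to every labeled configuration. Fix a linear order on $Q$ and write $V_t = V_t(p)$.

For $v \in V_L$, let $\tau(v)$ be the least $t$ with $f^t(p)_v \neq 0$. We give each $v \in V_L$ an \emph{owner} in $[1,m]$. The owner of $a_i$ is $i$. If $\tau(v) > 0$, let $b$ be the least element of $B_r(1_Q)$ with $f^{\tau(v)-1}(p)_{vb} \neq 0$, and let $v$ have the same owner as $vb$. Let $T_i$ be the set of cells owned by $i$. For every $t$, the set $T_i \cap V_t$ is $r$-connected and contains $a_i$. Order the cells $v \in T_i$ by $\tau(v)$, breaking ties by $a_i^{-1}v$. The \emph{rank} of $v$ is its position in this order. Note that $T_i \cap V_t$ is an initial segment of $T_i$.

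A \emph{link} is a pair of cells of $V_L$ that have different owners and are at distance at most $2r$. Its \emph{time} is the larger of the two values of $\tau$. Go through the links in order of nondecreasing time, and keep a link if its two owners are not yet connected by the links kept so far. Since $V_L$ is $2r$-connected, the kept links form a tree on $[1,m]$. By construction they have the following property.
\begin{itemize}
\item[$(*)$] For every $t \leq L$, the sets $T_i \cap V_t$ and $T_j \cap V_t$ lie in the same $2r$-component of $V_t$ if and only if $i$ and $j$ are connected by kept links of time at most $t$.
\end{itemize}
Root the tree at $1$. For $i \geq 2$, let $(u_i, v_i)$ be the link leading from $i$ toward the root, with $u_i \in T_i$. The \emph{code} consists of
\begin{itemize}
\item the symbols $p_{a_i}$ and the sizes $|T_i|$, for all $i$, and
\item the rank of $u_i$, the owner and rank of $v_i$, and the element $u_i^{-1}v_i$, for all $i \geq 2$.
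\end{itemize}

We claim that the code determines the labeled configuration. We show by induction on $t \leq L$ that it determines, for every $i$, the set $a_i^{-1}(T_i \cap V_t)$, together with the values of $\tau$ and $f^t(p)$ at the corresponding cells. This is clear for $t = 0$. Suppose it holds for $t$. Then we know the ranks of all cells of $V_t$, so we know which kept links have time at most $t$. For each such link, joining $i$ to $j$ say, we know $a_i^{-1}u_i$, $u_i^{-1}v_i$ and $a_j^{-1}v_i$, and hence $a_i^{-1}a_j$. By $(*)$, we therefore know each $2r$-component of $V_t$ up to translation, with its owners and its symbols at time $t$. A ball $B_r(v)$ meets at most one of these components. That component determines $f^{t+1}(p)_v$, whether $v \in V_t$, and the owner of $v$ if $v$ is new. This completes the induction. For $t = L$ all kept links are available, so we recover every $a_1^{-1}a_i = a_i$, proving the claim.

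It remains to count the codes. The sizes are positive and sum to $n$, so there are at most $\binom{n}{m}$ choices for them. Given the sizes, there are at most $\prod_i |T_i| \leq (n/m)^m$ choices for the ranks of the $u_i$, and at most $n^{m-1}$ choices for the owners and ranks of the $v_i$. After dividing by the number of labelings, we are left with at most
\[ |\Sigma|^m |B_{2r}|^m \binom{n}{m} \left( \frac{n}{m} \right)^m \frac{n^{m-1}}{(m-1)!} \]
configurations. Both $\binom{n}{m}$ and $n^{m-1}/(m-1)!$ are at most $n^m/m! \leq (en/m)^m$, and $e^2 < 8$.
\end{proof}

\subsection{Constructing a barrier}

We use the Lov\'asz local lemma \cite[Lemma~5.1.1]{AlSp} in the following form. Suppose each of finitely many events $A_i$ is independent of the family of all the others, excluding the $A_j$ with $j \in \Gamma(i)$. If there are $z_i \in [0,1)$ with $\Pr(A_i) \leq z_i \prod_{j \in \Gamma(i)} (1 - z_j)$ for all $i$, then with positive probability no $A_i$ occurs. Combining this with compactness to build configurations on groups is a known technique, see \cite{AuBaTh19}. We also use the Chernoff bound $\Pr(Z \leq \mathbb{E}Z/2) \leq e^{-\mathbb{E}Z/8}$ for a sum $Z$ of independent indicator variables.

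\begin{proposition}
\label{prop:Barrier}
For every $D$ there exists $\kappa$ such that for every $L$, every quotient $Q$ of $G$ contains a $D$-separated $(\kappa, L)$-barrier.
\end{proposition}

\begin{proof}
Let $\beta = |B_{2D}|$ and $\gamma = 2^{-\beta}/(8\beta)$. With $K$ as in Lemma~\ref{lem:Counting}, choose $\epsilon \in (0,1/3)$ so small that
\[ (K\epsilon^{-3})^{\epsilon} \leq e^{\gamma/4} \quad \text{and} \quad \sum_{n \geq 1/\epsilon} n^2 e^{-\gamma n/4} \leq \frac{\gamma}{4\beta}. \]
We show that $\kappa = \max(1/\epsilon, 1/\gamma)$ works. Fix $Q$ and $L$.

Assign independent fair bits to the elements of $Q$. Let $S$ be the set of those $q$ that carry the only $1$ in $B_D(q)$. This set is always $D$-separated. A finite set $V \subset Q$ has a $2D$-separated subset of size at least $|V|/\beta$. The elements of this subset belong to $S$ independently, each with probability at least $2^{-\beta}$, so on average at least $8\gamma|V|$ of them do. Let $A_V$ be the event $|V \cap S| < \gamma |V|$. The Chernoff bound gives
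\[ \Pr(A_V) \leq e^{-\gamma|V|}. \]

Say $V$ is \emph{cheap} if it is $2r$-connected and equals $V_L(p)$ for some finite $p \neq 0$ with $|\supp p| \leq \epsilon |V|$. Cheap sets have size at least $1/\epsilon$. The function $s \mapsto (Ks^{-3})^s$ is increasing on $(0,1/3)$. So by Lemma~\ref{lem:Counting}, a given cell lies in at most $n^2 (K\epsilon^{-3})^{\epsilon n} \leq n^2 e^{\gamma n/4}$ cheap sets of size $n$. Setting $z_V = e^{-\gamma|V|/2}$, we obtain for every $q \in Q$
\[ \sum_{V \ni q,\; V \text{ cheap}} z_V \leq \frac{\gamma}{4\beta} \leq \frac12. \]
The event $A_V$ depends only on the bits in $B_D(V)$. It is therefore independent of the family of all $A_W$ such that $W$ misses $B_{2D}(V)$, a set of size at most $\beta|V|$. Since $1 - z \geq e^{-2z}$ for $z \in [0,1/2]$, the remaining cheap sets $W$ satisfy
\[ z_V \prod_W (1 - z_W) \geq z_V \exp\left( -2\beta|V| \cdot \frac{\gamma}{4\beta} \right) = e^{-\gamma|V|} \geq \Pr(A_V). \]
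By the local lemma, any finitely many of the events $A_V$ with $V$ cheap can be avoided together. By compactness, all of them can. Fix $S$ such that $|V \cap S| \geq \gamma|V|$ for every cheap $V$.

Now let $p$ be any finite configuration, and let $V$ be a $2r$-component of $V_L(p)$. Different components do not interact up to time $L$, so $V = V_L(p|_V)$. Either $|V| < |\supp p|_V|/\epsilon$, or $V$ is cheap and $|V| \leq |V \cap S|/\gamma$. Summing over the components gives \eqref{eq:Barrier}.
\end{proof}

\section{The main theorem}
\label{sec:Main}

We now fix the constants, in the following order. Let $w$ and $M$ be given by Lemma~\ref{lem:Shield}, and let $D = 2M + r$. Let $\kappa$ be given by Proposition~\ref{prop:Barrier} for this $D$. Let $L \geq 1$ be given by Lemma~\ref{lem:Rare} for $\theta = 1/(2\kappa + 2)$. Finally, let $C = (\kappa + 1)|B_{rL}|$.

\subsection{Points that avoid a barrier}

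Inequality \eqref{eq:Barrier} is about finite configurations, and we need a local version of it. Let $Q$ be a quotient of $G$. For a \emph{weight} $\omega : Q \to [0,\infty)$, write $\omega(A) = \sum_{a \in A} \omega(a)$. Let $\osc_a(\omega)$ be the difference between the maximum and the minimum of $\omega$ on $B_{2rL}(a)$.

\begin{lemma}
\label{lem:Weights}
Let $x \in \Sigma^Q$ avoid $S \subset Q$, and let $\omega$ be a weight. Suppose that for every $s > 0$, the set $E_s = \{q \mid \omega(q) > s\}$ is finite and $p = x|_{E_s}$ satisfies \eqref{eq:Barrier}. Then
\[ \omega(V_L(x)) \leq \kappa \, \omega(\supp x) + C \sum_{a \in \supp x} \osc_a(\omega). \]
\end{lemma}

\begin{proof}
Write $A = \supp x$ and $V = V_L(x)$. Fix $s$, and let $E = E_s$ and $p = x|_E$. Let $\partial E$ be the set of cells $a$ such that $B_{2rL}(a)$ meets both $E$ and its complement, and let $Z = B_{rL}(A \cap \partial E)$.

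We claim that $V \cap E$ and $V_L(p)$ agree outside $Z$. Let $v \notin Z$. Whether $v$ is visited up to time $L$ depends only on the initial contents of $B_{rL}(v)$. If this ball misses $A$, then $v$ is in neither set. Otherwise it contains some $a \in A \setminus \partial E$, and so it is either contained in $E$ or disjoint from $E$. In the first case $v \in E$, and $x$ and $p$ agree on the ball. In the second case $v$ is again in neither set. This proves the claim.

Since $V$ misses $S$, it follows that $V_L(p) \cap S \subset Z$. By \eqref{eq:Barrier},
\[ |V \cap E| \leq |V_L(p)| + |Z| \leq \kappa |A \cap E| + (\kappa + 1)|Z| \leq \kappa|A \cap E| + C|A \cap \partial E|. \]
Now integrate over $s > 0$. The set of $s$ with $a \in E_s$ has length $\omega(a)$, and the set of $s$ with $a \in \partial E_s$ has length $\osc_a(\omega)$.
\end{proof}

\begin{lemma}
\label{lem:Halving}
Suppose the lift of $x \in \Sigma^Q$ is in $X$, and $\omega$ is a weight with $\omega(V_L(x)) \leq (\kappa+1)\,\omega(\supp x) < \infty$. Then $\omega(\supp f^t(x)) \leq \omega(\supp x)/2$ for some $t \in [1,L]$.
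\end{lemma}

\begin{proof}
By the choice of $L$, each cell is nonzero at no more than $\theta(L+1)$ of the times $0, \ldots, L$. Hence
\[ \frac{1}{L+1} \sum_{t=0}^L \omega(\supp f^t(x)) \leq \theta \, \omega(V_L(x)) \leq \frac12 \, \omega(\supp x). \]
The term $t = 0$ is at least the average, so some other term is at most the average.
\end{proof}

We apply these lemmas with two kinds of weights. Exponential weights handle infinite configurations on a group of slow growth.

\begin{lemma}
\label{lem:Subexponential}
Let $Q$ be a quotient of subexponential growth and $S \subset Q$ a $(\kappa,L)$-barrier. If $x \in \Sigma^Q$ avoids $S$ and its lift is in $X$, then $x$ is mortal.
\end{lemma}

\begin{proof}
Choose $\lambda > 1$ with $\lambda^{2rL} - \lambda^{-2rL} \leq 1/C$. For $q_0 \in Q$, let $\omega(q) = \lambda^{-d(q_0,q)}$. The total weight $W = \omega(Q)$ is finite and does not depend on $q_0$. We have $\osc_a(\omega) \leq \omega(a)/C$ for all $a$, so Lemma~\ref{lem:Weights} gives
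\[ \omega(V_L(x')) \leq (\kappa + 1)\,\omega(\supp x') \]
for every $x'$ in the forward orbit of $x$. By Lemma~\ref{lem:Halving}, there are times $0 = t_0 < t_1 < \cdots$ with gaps at most $L$ such that $\omega(\supp f^{t_j}(x)) \leq 2^{-j}W$.

If $t_j \leq t < t_{j+1}$, then $j \geq t/L - 1$, and $\supp f^t(x) \subset V_L(f^{t_j}(x))$. Thus
\[ \omega(\supp f^t(x)) \leq (\kappa+1) \, 2^{1 - t/L} \, W. \]
Choose $t$ so that the right side is less than $1 = \omega(q_0)$. Then $f^t(x)_{q_0} = 0$. Since $t$ does not depend on $q_0$, we have $f^t(x) = 0$.
\end{proof}

The weights given by exactness handle finite configurations on $G$ itself. They cut a configuration into pieces small enough to be seen faithfully in a quotient.

\begin{lemma}
\label{lem:Exact}
Suppose $G$ is exact. Then there exists $\rho$ with the following property. If $\pi : G \to Q$ is a $\rho$-faithful quotient and $S \subset Q$ is a $(\kappa,L)$-barrier, then every finite point of $X$ that avoids $\pi^{-1}(S)$ is mortal.
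\end{lemma}

\begin{proof}
Take $k$ and $(\mu_g)_{g \in G}$ from the definition of exactness, with $R = 2rL$ and $\alpha = 1/(2C|B_{2rL}|)$. Let $\rho = 2(k + rL + r)$, and let $\pi$ and $S$ be as in the statement.

First, let $p \in \Sigma^G$ be supported in a ball $B_k(j)$. The balls $B_{k+rL}(gj)$ for $g \in \ker\pi$ are pairwise $2r$-apart, because the kernel is normal and meets $B_\rho$ trivially. So $\sum_{g \in \ker\pi} gp$ is the lift of a finite configuration $\bar p \in \Sigma^Q$, and its summands do not interact up to time $L$. Therefore $\pi$ maps $\supp p$ bijectively onto $\supp \bar p$, and $V_L(p)$ bijectively onto $V_L(\bar p)$. It follows that $p$ satisfies \eqref{eq:Barrier} with $\pi^{-1}(S)$ in place of $S$.

For $j \in G$, define the weight $\omega_j(g) = \mu_g(j)$ on $G$. It is supported in $B_k(j)$, so by the previous paragraph Lemma~\ref{lem:Weights} applies to it, for any $x$ that avoids $\pi^{-1}(S)$. We have $\sum_j \omega_j(g) = 1$ for all $g$, and
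\[ \sum_j \osc_a(\omega_j) \leq 2 \sum_{h \in B_{2rL}(a)} \|\mu_h - \mu_a\|_1 \leq 1/C \]
for all $a$. Let $x \in X$ be a finite point that avoids $\pi^{-1}(S)$. Summing the inequality of Lemma~\ref{lem:Weights} over $j$ gives $|V_L(x)| \leq (\kappa+1)|\supp x|$. By Lemma~\ref{lem:Halving} with the constant weight $1$, the support of some $f^t(x)$ is at most half as large as that of $x$. This point is again finite and avoids $\pi^{-1}(S)$. Repeating the argument, we reach the empty support.
\end{proof}

\subsection{The proof}

\begin{theorem}
\label{thm:MainProof}
Let $G$ be finitely generated, exact and residually subexponential. Let $X \subset \Sigma^G$ allow finite gluing and have dense finite points. If $f : X \to X$ is an asymptotically nilpotent cellular automaton, then it is nilpotent.
\end{theorem}

\begin{proof}
Take $\rho$ from Lemma~\ref{lem:Exact}, and let $\pi : G \to Q$ be a $\max(\rho, D)$-faithful quotient of subexponential growth. By Proposition~\ref{prop:Barrier}, there is a $D$-separated $(\kappa,L)$-barrier $S \subset Q$. Its preimage $\tilde S = \pi^{-1}(S)$ is $D$-separated as well. Since $D = 2M + r$, the balls $B_M(s)$ for $s \in \tilde S$ are pairwise $r$-apart, and
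\[ y = \sum_{s \in \tilde S} sw \]
is a point of $X$. It agrees with $sw$ on $B_M(s)$ for every $s \in \tilde S$, so $f^M(y)$ avoids $\tilde S$ by Lemma~\ref{lem:Shield}. Moreover, $y$ is invariant under $\ker\pi$, so $f^M(y)$ is the lift of a configuration on $Q$ that avoids $S$. By Lemma~\ref{lem:Subexponential}, we have $f^T(y) = 0$ for some $T \geq M$.

Suppose $f$ is not nilpotent, and let $N$ be arbitrary. Since $f^{T+N}$ is not identically zero on $X$ and finite points are dense, there is a finite point $u \in X$ with $f^{T+N}(u)_{1_G} \neq 0$. Choose $R \geq r(T+N)$ with $\supp u \subset B_R$. We make room for $u$ among the shields: let $S' = \tilde S \setminus B_{R+M+r}$ and
\[ x = u + \sum_{s \in S'} sw \in X, \qquad v = f^T(x). \]
The point $x$ agrees with $u$ on $B_R$, so $f^N(v) \neq 0$. It differs from $y$ in only finitely many cells and $f^T(y) = 0$, so $v$ is finite.

By Lemma~\ref{lem:Shield}, $v$ avoids $S'$. The set $\tilde S \setminus S'$ is finite, so by asymptotic nilpotency $f^t(v)$ avoids all of $\tilde S$ for large enough $t$. By Lemma~\ref{lem:Exact}, $v$ is mortal. We have found a mortal finite point whose lifetime exceeds $N$. As $N$ was arbitrary, this contradicts Lemma~\ref{lem:Lifetimes}.
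\end{proof}

\section{Corollaries}

\subsection{Nil-rigid groups}

\begin{theorem}
\label{thm:GroupsProof}
Let $G$ be any group whose finitely generated subgroups are exact and residually subexponential. Then $G$ is nil-rigid. In particular, all groups listed in Theorem~\ref{thm:Groups} are nil-rigid.
\end{theorem}

\begin{proof}
The neighborhood of a cellular automaton on $\Sigma^G$ generates a finitely generated subgroup $H$. The automaton acts on the left cosets of $H$ as independent copies of one automaton on $\Sigma^H$, to which Theorem~\ref{thm:MainProof} applies.

Groups of subexponential growth are amenable, and hence exact, and they are trivially residually subexponential. In the other cases we check exactness and residual finiteness. Finitely generated linear groups are residually finite \cite{Ma40} and exact \cite{GuHiWe05}. Amenable groups are exact, and so are hyperbolic groups \cite{Ad94,HiRo00}. The mapping class groups and the groups $\mathrm{Out}(F_n)$ are residually finite \cite{Gr74} and exact \cite{Ha09,Ki08,BeGuHo22}.
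\end{proof}

The proof also gives a closure property.

\begin{proposition}
Let $G$ be finitely generated and exact. If for every $\rho$ it has a $\rho$-faithful nil-rigid quotient, then $G$ is nil-rigid.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{thm:MainProof}, the growth of $Q$ was used only to show that $y$ is mortal. If $X = \Sigma^G$, then $f$ is asymptotically nilpotent on $\Sigma^Q$, so this follows instead from the nil-rigidity of $Q$.
\end{proof}

\subsection{Expansive actions}

Let $G$ act by homeomorphisms on a compact metric space $(Y, \dist)$, fixing a point $0$. We think of $y \in Y$ as a configuration by writing $y_g = g^{-1}y$. The action is \emph{expansive} if for some $c > 0$, the condition $\dist(y_g, y'_g) \leq c$ for all $g$ implies $y = y'$. A point $y$ is \emph{homoclinic} if $y_g \to 0$ as $g \to \infty$. An \emph{endomorphism} is a continuous map $f : Y \to Y$ that commutes with the action and fixes $0$. Nilpotency and asymptotic nilpotency are defined as before.

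In this notation, the action is \emph{$0$-gluing} \cite{SaTo21} if for every $\epsilon > 0$ there exist $\delta > 0$ and $\rho$ such that the following holds. Let $(A_i)_i$ be a partition of $G$, and let $y^i \in Y$ satisfy $\dist(y^i_g, 0) < \delta$ whenever $g \in A_i$ and $B_\rho(g) \not\subset A_i$. Then there exists $y \in Y$ with $\dist(y_g, y^i_g) < \epsilon$ for all $i$ and all $g \in A_i$. Actions with the shadowing property are $0$-gluing \cite{SaTo21}.

\begin{theorem}
\label{thm:ExpansiveProof}
Let $G$ be finitely generated, exact and residually subexponential. Suppose its action on $Y$ is expansive and $0$-gluing, and has dense homoclinic points. Then every asymptotically nilpotent endomorphism $f : Y \to Y$ is nilpotent.
\end{theorem}

\begin{proof}
We round $f$ off to a cellular automaton. Let $\eta = c/4$. Choose a finite set $\Sigma \subset Y$ containing $0$, and a map $y \mapsto [y]$ from $Y$ to $\Sigma$, such that $\dist([y], y) \leq \eta/2$ for all $y$, and $[y] = 0$ whenever $\dist(y,0) \leq \eta/2$. Say $y$ \emph{$\alpha$-traces} $p \in \Sigma^G$ if $\dist(y_g, p_g) \leq \alpha$ for all $g$. By compactness, the set of $\alpha$-traced configurations is closed.

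Take $\delta$ and $\rho$ from the $0$-gluing property with $\epsilon = \eta$. By expansivity and compactness, there exists $\rho'$ such that if $\dist(y_h, y'_h) \leq c$ for all $h \in B_{\rho'}(g)$, then
\begin{equation}
\label{eq:Close}
\dist(y_g, y'_g) < \delta \quad \text{and} \quad \dist(f(y)_g, f(y')_g) \leq \eta/4.
\end{equation}
Let $r = 2(\rho + \rho')$. Say $p \in \Sigma^G$ is \emph{good} if it is a finite sum of finite $\eta$-traced configurations $p^i$ whose supports are pairwise $r$-apart. Let $X$ be the closure of the set of good configurations.

Every good configuration is $2\eta$-traced. Indeed, let $y^i$ $\eta$-trace $p^i$. By \eqref{eq:Close} with $y' = 0$, we have $\dist(y^i_g, 0) < \delta$ for $g \notin B_{\rho'}(\supp p^i)$. So we can glue the points $y^i$ on the disjoint sets $B_{\rho+\rho'}(\supp p^i)$ with the point $0$ on the rest of $G$, and the result $2\eta$-traces the sum. It follows that every point of $X$ is $2\eta$-traced.

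Every finite point $p \in X$ is good. To see this, write $p$ as a limit of good configurations. Along a subsequence, their summands all induce the same partition of $\supp p$, whose classes are pairwise $r$-apart. The restriction of $p$ to a class is a limit of summands, and so it is $\eta$-traced. Consequently $X$ allows finite gluing, and by definition it has dense finite points.

We now define a cellular automaton $F$ of radius $r$. Let $P \in \Sigma^{B_r}$. If some $y^P \in Y$ satisfies $\dist(y^P_h, P_h) \leq 2\eta$ for all $h \in B_r$, fix such a point, taking $y^P = 0$ when $P$ is all-zero, and let the local rule output $[f(y^P)]$. Otherwise let it output $0$. Suppose $y$ $2\eta$-traces $p$, and let $P$ be the pattern of $p$ around $g$. Then \eqref{eq:Close} gives $\dist(f(y^P), f(y)_g) \leq \eta/4$. Hence $f(y)$ $\eta$-traces $F(p)$, and $F(p)_g = 0$ whenever $\dist(f(y)_g, 0) \leq \eta/4$.

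The first fact shows that $F$ maps good configurations to good ones, so $F(X) \subset X$. It also shows that $f^t(y)$ $\eta$-traces $F^t(p)$ for all $t \geq 1$. The second then shows that $F$ is asymptotically nilpotent on $X$. By Theorem~\ref{thm:MainProof}, $F^n(X) = \{0\}$ for some $n \geq 1$.

If $y$ is homoclinic, the configuration $p_g = [y_g]$ is finite and $\eta$-traced by $y$, so it lies in $X$. Then $f^n(y)$ $\eta$-traces the all-zero configuration, and $f^n(y) = 0$ by expansivity. Since homoclinic points are dense, $f^n(Y) = \{0\}$.
\end{proof}

\section{Examples}
\label{sec:Examples}

Two known examples show that neither assumption on the subshift can be dropped from Theorem~\ref{thm:Main}.

\begin{example}
Let $X \subset \{0,1\}^\Z$ consist of the configurations with at most one $1$. All of its points are finite, but it does not allow finite gluing. The shift map on $X$ is asymptotically nilpotent and not nilpotent.
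\end{example}

\begin{example}
Let $X$ be the nontrivial $\Z^3$-subshift of finite type of \cite{SaTo25}, in which every vertical column has at most two nonzero symbols. It allows finite gluing, but its only finite point is $0$. The vertical shift on $X$ is asymptotically nilpotent and not nilpotent.
\end{example}

We do not know whether either assumption on the group is needed. Barriers exist on every finitely generated group, but our proof also needs a mortal background of shields and a barrier that stops every finite point. Without a quotient of slow growth, nothing in our argument prevents the background from thinning out exponentially while never dying. Thus our theorem does not cover solvable or hyperbolic groups that fail to be residually finite. Without exactness, a barrier pulled back from a finite quotient might be passed by a finite point whose support is an expander. Thus it does not cover the residually finite groups that are not exact.

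\end{document}
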